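\documentclass[10pt]{article}
\usepackage[margin=0.85in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{float}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\title{A Short Proof That the Truncated Octahedral Graph\\ Has Bondage Number Five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The bondage number $b(G)$ counts the edges that must be removed from a graph
$G$ before its domination number $\gamma(G)$ rises. Srivastava recently showed
that the truncated octahedral graph $T$ has $\gamma(T)=8$ and $b(T)=5$, which
refutes the conjectured bound $b(G)\leq\Delta(G)+1$ for planar graphs. That
proof uses a computer to test $58{,}905$ edge sets against $1{,}767$ dominating
sets. We give a short proof by hand. After any four edges are deleted, one of
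three explicit patterns of eight vertices, placed around a suitable axis of
the solid, still dominates.
\end{abstract}

\section{Introduction}

A vertex \emph{dominates} itself and its neighbors, and the domination number
$\gamma(G)$ is the least number of vertices that together dominate all of $G$.
Following Fink et al.~\cite{Fink1990}, the \emph{bondage number} $b(G)$ is the
least size of an edge set $F$ with $\gamma(G-F)>\gamma(G)$. The following
statement was proposed by Dunbar, Haynes, Teschner, and
Volkmann~\cite{Dunbar1998}.

\medskip
\noindent\textbf{Planar bondage conjecture.}
If $G$ is a connected planar graph with at least one edge, then
$b(G)\leq\Delta(G)+1$.
\medskip

The weaker bound $\Delta(G)+2$ is a theorem of Kang and Yuan~\cite{Kang2000},
and further partial results are collected in~\cite{Xu2013}.
Srivastava~\cite{Srivastava2026} disproved the conjecture by discovering that
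the truncated octahedral graph $T$ has bondage number five. In that paper
$\gamma(T)\geq8$ is obtained from a table covering $220$ vertex triples, and
both bounds on $b(T)$ come from exhaustive computation. Yavari~\cite{Yavari2026}
found a cubic graph of order $18$ with bondage number five, refuting
Teschner's conjecture $b(G)\leq\frac32\Delta(G)$; there too the bound $b\geq5$
is checked by computer. We know of no earlier proof of $b(T)=5$ that avoids
enumeration.

The example and the theorem below are Srivastava's. The contribution of this
note is the proof of the two lower bounds. For $b(T)\leq5$ we repeat the
standard argument that isolates two adjacent
vertices~\cite{Bauer1983,Fink1990,Hartnell1994}, which is also used
in~\cite{Yavari2026}. No outside result is assumed.

\section{Proof strategy}

The graph $T$ has six disjoint \emph{squares}, one for each vertex of the
octahedron. Its other twelve edges, which we call \emph{links}, correspond to
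the edges of the octahedron. An \emph{axis} is a pair of opposite squares, its
\emph{poles}. The \emph{equator} of an axis consists of the four links that
meet neither pole. The three equators partition the links.

If the deleted edges avoid an equator, we take one end of each of its links
and add two vertices in each pole. This succeeds unless the deleted edges are
in a very special position (Lemma~\ref{lem:belt}). A second pattern
(Lemma~\ref{lem:pairs}) handles all remaining deletions that meet two or three
equators. Up to symmetry one edge set is then left, and we write down a
dominating set for it.

\section{The graph and its domination number}

Choose an axis. Call its poles $N$ and $S$, and call the other squares
$Q_1,\dots,Q_4$ in cyclic order. With indices modulo $4$, label $T$ as in
Figure~\ref{fig:T}: the squares are the cycles
\[
N=n_1n_2n_3n_4,\qquad S=s_1s_2s_3s_4,\qquad Q_i=t_i\ell_ib_ir_i,
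\]
and the links are $n_it_i$, $b_is_i$, and $r_i\ell_{i+1}$.

\begin{figure}[H]
\centering
\begin{tikzpicture}[scale=0.9,
  vertex/.style={circle,draw,fill=white,inner sep=0pt,minimum size=5.2mm,font=\scriptsize},
  dom/.style={vertex,fill=blue!20}]
\foreach \i in {1,2,3,4}{
  \node[vertex] (n\i) at (3*\i,2) {$n_{\i}$};
  \node[dom]    (t\i) at (3*\i,0.9) {$t_{\i}$};
  \node[vertex] (l\i) at (3*\i-0.9,0) {$\ell_{\i}$};
  \node[vertex] (r\i) at (3*\i+0.9,0) {$r_{\i}$};
  \node[dom]    (b\i) at (3*\i,-0.9) {$b_{\i}$};
  \node[vertex] (s\i) at (3*\i,-2) {$s_{\i}$};
  \node at (3*\i,0) {$Q_{\i}$};
  \draw (t\i)--(l\i)--(b\i)--(r\i)--(t\i);
  \draw[very thick] (n\i)--(t\i) (b\i)--(s\i);
}
\foreach \i/\j in {1/2,2/3,3/4}{
  \draw (n\i)--(n\j) (s\i)--(s\j);
  \draw[very thick] (r\i)--(l\j);
}
\draw (1.3,2)--(n1) (n4)--(13.7,2) (1.3,-2)--(s1) (s4)--(13.7,-2);
\draw[very thick] (1.3,0)--(l1) (r4)--(13.7,0);
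\draw[dotted] (1.3,-2.4)--(1.3,2.4) (13.7,-2.4)--(13.7,2.4);
\node at (0.8,2) {$N$};
\node at (0.8,-2) {$S$};
\end{tikzpicture}
\caption{The graph $T$ on a cylinder, with the dotted lines identified.
Links are thick, and the shaded vertices form a dominating set.}
\label{fig:T}
\end{figure}

The links $r_i\ell_{i+1}$ form the equator of the chosen axis. We call $n_it_i$
and $b_is_i$ the \emph{vertical links at $Q_i$}. The vertical links at $Q_1$
and $Q_3$ form a second equator, and those at $Q_2$ and $Q_4$ form the third.
By the symmetry of the solid, any square may serve as $N$. We may also rotate
the indices, and we may \emph{reflect} by replacing each index $i$ with $2-i$
and exchanging $\ell$ with $r$.

\begin{lemma}\label{lem:gamma}
The domination number of $T$ is $8$.
\end{lemma}

\begin{proof}
The eight vertices $t_i,b_i$ dominate $T$. Suppose that $D$ dominates $T$ and
$|D|\leq7$.

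If $D$ misses a square, take that square as $N$. Then $D$ contains all four
$t_i$. It also meets each of the four disjoint closed neighborhoods
$\{b_i,\ell_i,r_i,s_i\}$, so $|D|\geq8$. Hence $D$ meets every square, and we
can choose $N$ so that $D$ has at most two vertices in $N$ and exactly one in
each other square.

In each of those five squares, the vertex opposite the member of $D$ must be
dominated along its link. This gives the following implications for
membership in $D$:
\[
\ell_i\Rightarrow\ell_{i+1},\qquad r_i\Rightarrow r_{i-1},\qquad
t_i\Rightarrow s_i,\qquad b_i\Rightarrow n_i,\qquad s_i\Rightarrow b_{i+2}.
\]
Rotate so that $D\cap S=\{s_1\}$. Then $D\cap Q_3=\{b_3\}$, so the first two
implications exclude every $\ell_i$ and $r_i$. The third excludes
$t_2,t_3,t_4$. Thus $b_2,b_3,b_4\in D$, and so $n_2,n_3,n_4\in D$, a
contradiction.
\end{proof}

\section{The bondage number}

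Let $F$ be a set of edges. An axis is \emph{free} if its equator is disjoint
from $F$. Once an axis is chosen, we call $t_i\ell_i$ and $b_i\ell_i$
\emph{left} edges, and $t_ir_i$ and $b_ir_i$ \emph{right} edges. Each of these
is adjacent to exactly one vertical link, and we call it \emph{bad} if both it
and that link belong to $F$. Reflection exchanges left and right.

\begin{lemma}\label{lem:belt}
Suppose that $|F|=4$ and $\gamma(T-F)>8$. Then $F$ contains a link, and every
free axis satisfies one of the following:
\begin{enumerate}
\item[\textup{(A)}] there are both a bad left edge and a bad right edge;
\item[\textup{(B)}] $F$ contains three edges of one pole.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that no free axis can satisfy the condition
\begin{quote}
$(*)$\quad no left edge is bad, and $F$ contains at most two of the eight
edges $n_in_{i+1}$, $t_i\ell_i$ and at most two of the eight edges
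$s_is_{i+1}$, $b_i\ell_i$.
\end{quote}
Assume $(*)$. Mark $n_i$ whenever $t_i\ell_i\in F$. If $j$ vertices are marked,
then $N$ has lost at most $2-j$ edges. Some pair $P$ of vertices of $N$
contains the marked ones and dominates $N-F$:
\begin{itemize}
\item for $j=2$, any two vertices dominate a $4$-cycle;
\item for $j=1$, a $4$-vertex path is dominated by any one of its vertices
together with the vertex two steps away;
\item for $j=0$, deleting two edges from a $4$-cycle leaves two paths, each
with at most three vertices.
\end{itemize}
Choose a pair $P'$ in $S$ in the same way, and put
\[
D=\{\ell_1,\ell_2,\ell_3,\ell_4\}\cup P\cup P'.
\]
In $T-F$, each $r_i$ is dominated by $\ell_{i+1}$, since the axis is free.
Each $t_i$ is dominated by $\ell_i$ unless $t_i\ell_i\in F$. In that case
$n_i\in P$, and the link $n_it_i$ survives because $t_i\ell_i$ is not bad. The
same reasoning applies to $b_i$. So $D$ dominates $T-F$, contrary to
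$\gamma(T-F)>8$.

If $F$ contains no link, then every axis is free and no edge is bad. One of
the three axes has $p\leq1$ edges of $F$ in its poles. Reflect so that at most
$\lfloor(4-p)/2\rfloor$ edges of $F$ are left edges. Since
$p+\lfloor(4-p)/2\rfloor=2$, condition $(*)$ holds, a contradiction.

So $F$ contains a link, and hence at most three square edges. Suppose that
(A) and (B) both fail for a free axis. If $F$ has no left or right edge, then
$(*)$ holds because (B) fails. Otherwise pick such an edge of $F$, a bad one if
possible, and reflect so that it is a right edge. No left edge is then bad,
because (A) fails, and at most two square edges of $F$ remain. Again $(*)$
holds, a contradiction.
\end{proof}

\begin{lemma}\label{lem:pairs}
Suppose that, for some choice of axis,
\begin{enumerate}
\item[\textup{(i)}] $F$ contains exactly two vertical links, one at $Q_1$ and
one at $Q_2$;
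\item[\textup{(ii)}] $F$ contains no edge of $Q_3$, of $Q_4$, or of a pole met
by one of these two links;
\item[\textup{(iii)}] $F$ contains at most one left edge and at most one right
edge.
\end{enumerate}
Then $\gamma(T-F)\leq8$.
\end{lemma}

\begin{proof}
Let $(i,j)$ be $(1,4)$ or $(2,3)$. By north--south symmetry, assume that the
deleted vertical link at $Q_i$ is $n_it_i$. In $T-F$, the pair $\{t_i,b_i\}$
dominates $Q_i$ and $s_i$, while $\{n_j,b_j\}$ dominates $Q_j$, $n_j$, $s_j$,
and $n_i$. So four vertices dominate $Q_i\cup Q_j\cup\{n_i,s_i,n_j,s_j\}$. The
two choices of $(i,j)$ together cover $T$.
\end{proof}

\begin{theorem}[Srivastava~\cite{Srivastava2026}]\label{thm:main}
We have $b(T)=5$. As $T$ is connected, planar, and cubic, it is a
counterexample to the planar bondage conjecture.
\end{theorem}

\begin{proof}
Delete the five edges incident with two adjacent vertices $u$ and $v$. Every
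dominating set of the resulting graph contains both $u$ and $v$, and it still
dominates $T$ after $v$ is removed from it. By Lemma~\ref{lem:gamma} it has at
least nine vertices. Hence $b(T)\leq5$.

Deleting further edges never lowers the domination number, so if $b(T)\leq4$,
then $\gamma(T-F)>8$ for some $F$ with $|F|=4$. By Lemma~\ref{lem:belt}, $F$
meets at least one equator.

\medskip\noindent\emph{Case 1: $F$ meets exactly one equator.}
There are two free axes $X$ and $Y$, and every link in $F$ joins a square of
$X$ to a square of $Y$. For the axis $X$, alternative (A) puts two edges of $F$
in the squares of $Y$, while (B) puts three in a square of $X$. The same holds
with $X$ and $Y$ exchanged. Since $F$ has at most three square edges, the two
axes cannot satisfy the same alternative. Say that $X$ satisfies (A) and $Y$
satisfies (B). Then $F$ consists of one link and three edges of one square.
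Label $T$ with axis $X$ so that the link is $n_1t_1$. Both bad edges end at
$t_1$, so after a reflection if necessary,
\[
F=\{n_1t_1,\ t_1\ell_1,\ t_1r_1,\ b_1\ell_1\}.
\]
But then
\[
\{b_1,b_2,b_3,b_4,\ t_1,\ n_2,n_3,\ r_4\}
\]
dominates $T-F$. Indeed, the $b_i$ dominate every $b_i,s_i,\ell_i,r_i$ except
$\ell_1$; the vertices $n_2,n_3$ dominate $N$, $t_2$, and $t_3$; the vertex
$r_4$ dominates $t_4$ and $\ell_1$; and $t_1$ dominates itself.

\medskip\noindent\emph{Case 2: $F$ meets exactly two equators.}
Use the free axis. Since $F$ has at least two links, (B) fails, and so (A)
holds. Thus $F$ consists of two vertical links, a bad left edge, and a bad
right edge. The links belong to different equators, so we may assume that they
are at $Q_1$ and $Q_2$. The bad edges then lie in $Q_1\cup Q_2$, and
Lemma~\ref{lem:pairs} applies.

\medskip\noindent\emph{Case 3: $F$ meets all three equators.}
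Write $F$ as three links, one from each equator, and a fourth edge $e$. For any
axis, exactly two of the three links are vertical, and we can rotate so that
they are at $Q_1$ and $Q_2$. Choose the axis as follows.
\begin{itemize}
\item If $e$ is a link, use the axis whose equator contains $e$.
\item If $e$ lies in a square $Q$ that no link of $F$ meets, take $N=Q$.
\item If $e$ lies in a square $Q$ that a link of $F$ joins to a square $Q'$,
take $N=Q'$. That link is then vertical, so $Q$ is $Q_1$ or $Q_2$.
\end{itemize}
For each choice, Lemma~\ref{lem:pairs} applies.

\medskip
Every case gives $\gamma(T-F)\leq8$, a contradiction. Hence $b(T)=5$, whereas
$\Delta(T)+1=4$.
\end{proof}

\section{Reproducibility}

Each step above can be checked on Figure~\ref{fig:T}. For comparison with the
edge list in~\cite{Srivastava2026}, the following table converts our labels to
the vertex numbers used there.
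\begin{center}
\begin{tabular}{c@{\qquad}rrrrrr}
\toprule
$i$ & $n_i$ & $t_i$ & $\ell_i$ & $r_i$ & $b_i$ & $s_i$\\
\midrule
1 & 0 & 2 & 7 & 6 & 12 & 18\\
2 & 1 & 5 & 11 & 10 & 17 & 21\\
3 & 4 & 9 & 16 & 15 & 20 & 23\\
4 & 3 & 8 & 14 & 13 & 19 & 22\\
\bottomrule
\end{tabular}
\end{center}

\section*{Computational and writing assistance}

The proof and the text were produced by an AI model. No program was run to
find or to check the argument.

\end{document}
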